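\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath}

\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\operatorname{E}}
\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\dto}{\xrightarrow{d}}
\newcommand{\fidi}{\xrightarrow{\text{fidi}}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newdefinition{cond}[theorem]{Condition}
\newdefinition{remark}[theorem]{Remark}
\newdefinition{example}[theorem]{Example}
\newproof{proof}{Proof}
\newproof{proofmain}{Proof of Theorem~\ref{t:main}}
\newproof{proofrem}{Proof of Remark~\ref{r:triple}}

\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Multivariate Functional Limit Theorem in Weak
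$M_{1}$ Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Basrak and Krizmani\'c proved that partial sums of weakly dependent regularly
varying random vectors converge to a stable L\'evy process in the weak $M_1$
topology. We give a short proof of their theorem, with unchanged hypotheses,
that needs no convergence theory for point processes and no earlier stable
limit theorem. One Laplace transform shows that the accumulated large upward
and downward jumps have a compound Poisson limit at finitely many times. Both
the stable limit and tightness follow from this fact.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{S:intro}

A sum of heavy tailed observations is governed by its few largest terms. In a
time series these terms tend to arrive in clusters, which affects both the limit
law of the sum and the sense in which its trajectory converges.

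Let $(X_n)$ be a stationary sequence in $\RR^d$ that is regularly varying with
index $\alpha\in(0,2)$. For independent terms, the centered and rescaled sums
$X_1+\dots+X_n$ are asymptotically $\alpha$--stable (Rva\v{c}eva~\cite{Rv62}).
Under weak dependence, stable limits were derived from point processes by Davis
and Hsing~\cite{DaHs95} and Davis and Mikosch~\cite{DaMi98}, and from
characteristic functions by Bartkiewicz et al.~\cite{BJMW}. Barczy et
al.~\cite{BNP} extended the latter method to finite-dimensional distributions.

At the functional level, clustering rules out the $J_1$ topology, as Avram and
Taqqu~\cite{AvTa92} found for moving averages. Basrak et al.~\cite{BKS} obtained
$M_1$ convergence for real sequences whose clusters do not change sign. Basrak
and Krizmani\'c~\cite[Theorem~3.4]{BK} then treated random vectors, for which
the weak $M_1$ topology is needed. Their proof has four main ingredients: a
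limit theorem for time-space point processes, almost sure $M_1$ continuity of a
summation map on point measures, the stable limit theorem of~\cite{DaMi98}, and
a functional convergence theorem for L\'evy processes. The later invariance
principle of Basrak et al.~\cite{BPS} allows sign changes. It works with point
processes on a sequence space, a larger path space and a somewhat stronger
mixing condition.

We prove the theorem of~\cite{BK} without any of these four ingredients. We keep
separate totals of the large upward and the large downward jumps of each
coordinate. These totals are nonnegative, so the mixing hypothesis speaks
directly about their Laplace transforms, and gives a compound Poisson limit in
the finite-dimensional sense (Theorem~\ref{t:cp}). This limit is used twice.
Its dependence on the truncation level is a pure rescaling, which yields
stability. Moreover, a coordinate needs two Poisson arrivals to move both up and
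down. In a window of length $\delta$ this has probability $O(\delta^2)$, which
yields tightness (Lemma~\ref{l:mono}). Every limit is computed in a Euclidean
space, and the path space enters only through Skorohod's classical criterion.

The simplification lies in this arrangement, and the individual devices have
precedents. Splitting a block at its first exceedance is taken from Basrak and
Segers~\cite{BaSe}, and the product over blocks is evaluated much as
in~\cite{BKS}. The truncation is that of~\cite{BKS,BK}, and removing it by a
Cauchy argument goes back at least to~\cite{DaHs95}. Avram and
Taqqu~\cite{AvTa92} and Louhichi and Rio~\cite{LoRi11} deduced $M_1$ convergence
from finite-dimensional convergence and oscillation bounds, for moving averages
and associated sequences respectively. Positive and negative parts are
separated, for linear models, in Balan et al.~\cite{BJL} and Basse-O'Connor et
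al.~\cite{BHP}. Piecewise monotonicity also underlies the continuity lemma
of~\cite{BKS}.

\section{Assumptions}
\label{S:assumptions}

\subsection{Regular variation}

Throughout, $(X_i)_{i\in\ZZ}$ is a strictly stationary sequence in $\RR^d$, and
superscripts $j=1,\dots,d$ denote coordinates. The sequence is \emph{jointly
regularly varying} with index $\alpha\in(0,2)$. By \cite[Theorems~2.1
and~3.1]{BaSe}, this amounts to the existence of a \emph{tail process} $(Y_i)$
such that, in the sense of finite-dimensional distributions,
\begin{equation}\label{e:tail}
 \bigl((X_i/x)_{i\in\ZZ}\,\big|\,\|X_0\|>x\bigr)\fidi (Y_i)_{i\in\ZZ},
 \qquad x\to\infty .
\end{equation}
Here $\Pr(\|Y_0\|>y)=y^{-\alpha}$ for $y\ge1$, and $\|Y_0\|$ is independent of
$(Y_i/\|Y_0\|)_i$. In particular, almost surely none of the variables $\|Y_i\|$
and $|Y_i^j|$ equals~$1$.

Fix $a_n>0$ with $n\Pr(\|X_0\|>a_n)\to1$ and write
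\[
 \xi_i=X_i/a_n ,
\]
suppressing the index $n$. Then $n\Pr(\|\xi_0\|>u)\to u^{-\alpha}$ for $u>0$.
More generally, there is a measure $\mu$ on $\RR^d\setminus\{0\}$ with
$\mu(c\,\cdot)=c^{-\alpha}\mu$ for $c>0$, such that
\begin{equation}\label{e:mu}
 n\E\varphi(\xi_0)\to\int\varphi\,\rmd\mu
\end{equation}
for every bounded, $\mu$-a.e.\ continuous Borel function $\varphi$ vanishing
near the origin. By homogeneity, the sets $\{\|x\|=u\}$ and $\{|x^j|=u\}$ are
$\mu$-null.

As in~\cite{BK}, the norm satisfies $|x^j|\le\|x\|$. Any norm does so after
multiplication by a constant. That operation preserves the hypotheses below, and
changes the process \eqref{e:Vn} only by a constant factor and an
asymptotically linear deterministic term.

\subsection{Dependence conditions and large jumps}

The following two conditions are imposed with a common sequence of integers
$r_n\to\infty$, $r_n/n\to0$. Let $k_n=\floor{n/r_n}$ and
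$\EE=[-\infty,\infty]^d\setminus\{0\}$.

\begin{cond}\label{c:ac}
For each $u>0$, we have $\lim_{m\to\infty}\limsup_{n}\varepsilon_{m,n}(u)=0$,
where
\[
 \varepsilon_{m,n}(u)=
 \Pr\Bigl(\max_{m\le|i|\le r_n}\|\xi_i\|>u\,\Big|\,\|\xi_0\|>u\Bigr).
\]
\end{cond}

\begin{cond}[$\mathcal A'(a_n)$]\label{c:mix}
For each continuous $f\colon[0,1]\times\EE\to[0,\infty)$ with compact support,
\[
 \Delta_n(f):=\E e^{-\sum_{i=1}^n f(i/n,\,\xi_i)}
 -\prod_{k=1}^{k_n}\E e^{-\sum_{i=1}^{r_n}f(kr_n/n,\,\xi_i)}\to0 .
\]
\end{cond}

For $u>0$, record the large upward and downward parts of $x\in\RR^d$ by
\[
 g_u^{\pm}(x)=\bigl(|x^j|1_{\{\pm x^j>u\}}\bigr)_{j=1,\dots,d},
 \qquad g_u=(g_u^+,g_u^-)\in[0,\infty)^{2d}.
\]
Note that $g_u(x)=0$ if $\|x\|\le u$, and that $g_u(uy)=ug_1(y)$. The
contribution of one cluster will be described by
\begin{equation}\label{e:zeta}
 \zeta=(\zeta^+,\zeta^-)=1_{\{\sup_{i\le-1}\|Y_i\|\le1\}}\sum_{i\ge0}g_1(Y_i).
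\end{equation}
This sum has almost surely finitely many nonzero terms, because \eqref{e:tail}
and the portmanteau theorem give
$\Pr(\sup_{i\ge m}\|Y_i\|>1)\le\limsup_n\varepsilon_{m,n}(1)$.

\begin{lemma}\label{l:block}
Under Condition~\ref{c:ac}, for $u>0$ and $\lambda\in[0,\infty)^{2d}$,
\[
 q_n(\lambda):=\E\Bigl[1-e^{-\sum_{i=1}^{r_n}\langle\lambda,g_u(\xi_i)\rangle}\Bigr]
 \quad\text{satisfies}\quad
 \frac n{r_n}\,q_n(\lambda)\to
 u^{-\alpha}\E\bigl[1-e^{-u\langle\lambda,\zeta\rangle}\bigr].
\]
\end{lemma}

\begin{proof}
For a sequence $y=(y_i)$ in $\RR^d$ and $0\le a,b\le\infty$, put
\[
 F_{a,b}(y)=1_{\{\|y_i\|\le u\text{ for }-a\le i\le-1\}}
 \Bigl(1-e^{-\sum_{i=0}^{b}\langle\lambda,g_u(y_i)\rangle}\Bigr)\in[0,1].
\]
Split according to the first $k\ge1$ with $\|\xi_k\|>u$. By stationarity,
\[
 \frac n{r_n}\,q_n(\lambda)=n\Pr(\|\xi_0\|>u)\cdot\frac1{r_n}\sum_{k=1}^{r_n}
 \E\bigl[F_{k-1,r_n-k}(\xi)\,\big|\,\|\xi_0\|>u\bigr].
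\]
The first factor tends to $u^{-\alpha}$. For $m<k\le r_n-m$ we have
$F_{k-1,r_n-k}(\xi)=F_{m,m}(\xi)$, unless $\|\xi_i\|>u$ for some
$m<|i|\le r_n$. So the average over $k$ differs from
$\E[F_{m,m}(\xi)\mid\|\xi_0\|>u]$ by at most $2m/r_n+\varepsilon_{m,n}(u)$. As
$n\to\infty$, this conditional expectation tends to $\E F_{m,m}(uY)$ by
\eqref{e:tail}, since $F_{m,m}$ is almost surely continuous at $uY$. Now let
$m\to\infty$, and note that
$F_{m,m}(uY)\to F_{\infty,\infty}(uY)=1-e^{-u\langle\lambda,\zeta\rangle}$
boundedly.\qed
\end{proof}

\begin{theorem}\label{t:cp}
Assume Conditions~\ref{c:ac} and~\ref{c:mix}, and fix $u>0$. Let $\Pi$ be a
Poisson process of rate $u^{-\alpha}$, and let $\zeta_1,\zeta_2,\dots$ be
independent copies of $\zeta$, independent of $\Pi$. Then, on $[0,1]$,
\[
 J_n(t):=\sum_{i=1}^{\floor{nt}}g_u(\xi_i)\ \fidi\
 J(t):=u\sum_{k=1}^{\Pi(t)}\zeta_k .
\]
\end{theorem}

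\begin{proof}
Take $0=t_0<\dots<t_p=1$ and $\lambda_1,\dots,\lambda_p\in[0,\infty)^{2d}$. Set
$f(t,x)=\langle\lambda_l,g_u(x)\rangle$ for $t_{l-1}<t\le t_l$, and $f(0,x)=0$.
The first term of $\Delta_n(f)$ is then the joint Laplace transform of the
increments $J_n(t_l)-J_n(t_{l-1})$. The second is
$\prod_l(1-q_n(\lambda_l))^{k_{n,l}}$, where $k_{n,l}\sim(t_l-t_{l-1})n/r_n$
counts the points $kr_n/n$ in $(t_{l-1},t_l]$. By Lemma~\ref{l:block}, this
product tends to
\[
 \exp\Bigl\{-\sum_{l=1}^p(t_l-t_{l-1})\,u^{-\alpha}
 \E\bigl[1-e^{-u\langle\lambda_l,\zeta\rangle}\bigr]\Bigr\},
\]
the joint Laplace transform of the increments of $J$. By the continuity theorem,
it suffices to show that $\Delta_n(f)\to0$ for this discontinuous $f$.

Let $\tilde f\ge0$ be continuous with compact support in
$[0,1]\times(\RR^d\setminus\{0\})$, and put $\varphi=|e^{-f}-e^{-\tilde f}|$.
Since $|\prod\beta_i-\prod\gamma_i|\le\sum|\beta_i-\gamma_i|$ for numbers in
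$[0,1]$,
\[
 |\Delta_n(f)-\Delta_n(\tilde f)|\le
 \sum_{i=1}^n\E\varphi(i/n,\xi_0)+r_n\sum_{k=1}^{k_n}\E\varphi(kr_n/n,\xi_0).
\]
The uniform laws on the two time grids converge weakly to Lebesgue measure. The
function $\varphi$ is bounded, is continuous $\rmd t\times\mu$-a.e., and
vanishes for small $\|x\|$. Hence, by \eqref{e:mu}, each of the two terms tends
to $\iint\varphi\,\rmd t\,\rmd\mu$, and Condition~\ref{c:mix} for $\tilde f$
gives $\limsup_n|\Delta_n(f)|\le2\iint\varphi\,\rmd t\,\rmd\mu$. Finally, for
$M>0$,
\[
 \varphi\le e^{-M}1_{\{\|x\|>u\}}+|f\wedge M-\tilde f|.
\]
Taking $M$ large and then $\tilde f$ close to $f\wedge M$ in
$L^1(\rmd t\times\mu)$ makes the integral as small as we wish.\qed
\end{proof}

\section{Functional limit theorem}
\label{S:flt}

We recall Skorohod's criterion, show that the sum of the large jumps is
unlikely to reverse direction quickly, and then prove the theorem.

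\subsection{The weak $M_1$ topology}

The weak $M_1$ topology on the c\`adl\`ag space $D([0,1],\RR^d)$ is the product
of the $M_1$ topologies of the coordinates (Whitt~\cite[Theorem~12.5.2]{Whitt}).
For real $x$, the $M_1$ oscillation is
\[
 w(x,\delta)=\sup_{t_1\le t_2\le t_3\le t_1+\delta}
 \operatorname{dist}\bigl(x(t_2),[x(t_1),x(t_3)]\bigr),
\]
where the times lie in $[0,1]$ and $[a,b]$ is the segment joining $a$ and $b$.
The next lemma is the criterion of Skorohod~\cite{Sk56}. We indicate how this
form follows from the textbook one.

\begin{lemma}\label{l:sk}
Let $Z_n\fidi Z$ be c\`adl\`ag processes in $\RR^d$, with $Z$ almost surely
continuous at $1$. Suppose that for all $j$ and $\varepsilon>0$,
\begin{equation}\label{e:osc}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}
 \Pr\bigl(w(Z_n^j,\delta)>\varepsilon\bigr)=0 .
\end{equation}
Then $Z_n\dto Z$ in the weak $M_1$ topology.
\end{lemma}

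\begin{proof}
By \cite[Theorem~12.12.3]{Whitt}, $(Z_n^j)_n$ is $M_1$-tight if \eqref{e:osc}
holds, the suprema $\sup_t|Z_n^j(t)|$ are tight, and the ordinary oscillations
on $[0,\delta]$ and $[1-\delta,1]$ also vanish in the sense of \eqref{e:osc}.
The last two requirements follow from our hypotheses, because on $[s,s+\delta]$
a path $x$ stays within $w(x,\delta)$ of $[x(s),x(s+\delta)]$. Tight coordinates
give tightness in the product. The finite-dimensional distributions then
identify every subsequential limit, since evaluation is continuous at $t=1$ and
at continuity points of a path, and such evaluations determine the law
\cite[Sections~11.5--11.6]{Whitt}.\qed
\end{proof}

\subsection{Local monotonicity of the large jumps}

Let $h_u=g_u^+-g_u^-$, so that $h_u(x)=(x^j1_{\{|x^j|>u\}})_j$, and define
\[
 W_n^{(u)}(t)=\sum_{i=1}^{\floor{nt}}h_u(\xi_i).
\]

\begin{cond}\label{c:sign}
Almost surely, $Y_i^jY_k^j\ge0$ for all $i,k\in\ZZ$ and $j=1,\dots,d$.
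\end{cond}

\begin{lemma}\label{l:mono}
Assume Conditions~\ref{c:ac}, \ref{c:mix} and~\ref{c:sign}. Fix $u>0$, a
coordinate $j$ and an integer $K\ge2$. Let $B_n$ be the event that
$W_n^{(u),j}$ fails to be monotone on some interval of length $1/K$. Then
$\limsup_n\Pr(B_n)\le2u^{-2\alpha}/K$.
\end{lemma}

\begin{proof}
Any such interval lies in one of the windows $[(l-1)/K,(l+1)/K]$, $1\le l<K$.
Write $J_n=(J_n^+,J_n^-)$, so that $W_n^{(u)}=J_n^+-J_n^-$. If $W_n^{(u),j}$ is
not monotone on a window, then both $J_n^{+,j}$ and $J_n^{-,j}$ grow by at least
$u$ across it. This is a closed condition on two increments. By
Theorem~\ref{t:cp}, the upper limit of its probability is at most the
probability of the same event for $J$.

Condition~\ref{c:sign} gives $\zeta^{+,j}\zeta^{-,j}=0$, so the event for $J$
requires two arrivals of $\Pi$ in the window. That has probability at most
$\frac12(2u^{-\alpha}/K)^2$. Now sum over the windows.\qed
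\end{proof}

\subsection{Main theorem}

Let $s_u(x)=x-h_u(x)=(x^j1_{\{|x^j|\le u\}})_j$ be the small part of $x$. The
partial sum process is
\begin{equation}\label{e:Vn}
 V_n(t)=\sum_{i=1}^{\floor{nt}}\xi_i-\floor{nt}\E s_1(\xi_0),\qquad t\in[0,1].
\end{equation}

\begin{cond}\label{c:small}
For each $\varepsilon>0$,
\[
 \lim_{u\downarrow0}\limsup_{n\to\infty}\Pr\biggl(\max_{k\le n}
 \Bigl\|\sum_{i=1}^k\bigl(s_u(\xi_i)-\E s_u(\xi_0)\bigr)\Bigr\|>\varepsilon\biggr)=0 .
\]
\end{cond}

\begin{theorem}[Basrak and Krizmani\'c \cite{BK}]\label{t:main}
Suppose that the strictly stationary sequence $(X_i)$ is jointly regularly
varying with index $\alpha\in(0,2)$ and satisfies Conditions~\ref{c:ac},
\ref{c:mix} and~\ref{c:sign}. When $\alpha\ge1$, assume Condition~\ref{c:small}
as well. Then there is an $\alpha$--stable L\'evy process $V$ such that
$V_n\dto V$ in $D([0,1],\RR^d)$ with the weak $M_1$ topology.
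\end{theorem}

\begin{remark}\label{r:triple}
We also recover the description of $V$ in \cite[Remark~3.7]{BK}. For $0<u<1$ and
Borel sets $B\subset\RR^d\setminus\{0\}$, put
\[
 \nu^{(u)}(B)=u^{-\alpha}\Pr\bigl(u(\zeta^+-\zeta^-)\in B\bigr),\qquad
 m_u=\int(h_u-h_1)\,\rmd\mu .
\]
Relative to the truncation function $x1_{\{\|x\|\le1\}}$, the characteristic
triple of $V$ is $(0,\nu,b)$, where, as $u\downarrow0$,
\[
 \nu^{(u)}\to\nu\ \text{ vaguely},\qquad
 b_u:=\int_{\|x\|\le1}x\,\nu^{(u)}(\rmd x)-m_u\to b .
\]
Furthermore $\nu\ne0$, so the limit is not degenerate.
\end{remark}

\begin{proofmain}
\emph{Step 1: small jumps.} For $0<u<1$, define $R_n^{(u)}$ by
\begin{equation}\label{e:split}
 V_n(t)=W_n^{(u)}(t)-t\,m_u+R_n^{(u)}(t).
\end{equation}
Since $s_1=s_u+(h_u-h_1)$,
\[
 R_n^{(u)}(t)=\sum_{i=1}^{\floor{nt}}\bigl(s_u(\xi_i)-\E s_u(\xi_0)\bigr)
 +\Bigl(t\,m_u-\floor{nt}\E(h_u-h_1)(\xi_0)\Bigr).
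\]
The second term tends to zero uniformly in $t$, by \eqref{e:mu}.
Condition~\ref{c:small} therefore gives
\begin{equation}\label{e:eta}
 \eta(u):=\limsup_{n\to\infty}\E\Bigl[1\wedge\sup_t\|R_n^{(u)}(t)\|\Bigr]\to0,
 \qquad u\downarrow0 .
\end{equation}
For $\alpha<1$ that condition is automatic. Indeed, the expected maximal modulus
of any coordinate of the centered sums is at most
\[
 2n\E\bigl[\|\xi_0\|\wedge u\bigr]
 =\frac{2n}{a_n}\int_0^{ua_n}\Pr(\|X_0\|>y)\,\rmd y
 \to\frac{2u^{1-\alpha}}{1-\alpha},\qquad n\to\infty,
\]
by Karamata's theorem.

\smallskip
\emph{Step 2: finite-dimensional convergence.} By Theorem~\ref{t:cp},
$W_n^{(u)}(t)-t\,m_u\fidi V^{(u)}(t)$, where $V^{(u)}$ is the L\'evy process
with $\E e^{\rmi\langle z,V^{(u)}(t)\rangle}=e^{t\psi_u(z)}$ and
\begin{equation}\label{e:psi}
 \psi_u(z)=u^{-\alpha}\E\bigl[e^{\rmi u\langle z,\zeta^+-\zeta^-\rangle}-1\bigr]
 -\rmi\langle z,m_u\rangle .
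\end{equation}
For a constant $C$ depending only on the norm,
$|e^{\rmi\langle z,x\rangle}-1|\le C(1+\|z\|)(1\wedge\|x\|)$. Comparing both
$e^{\psi_u}$ and $e^{\psi_v}$ with the characteristic function of $V_n(1)$
through \eqref{e:split}, and letting $n\to\infty$, we get
\[
 \bigl|e^{\psi_u(z)}-e^{\psi_v(z)}\bigr|\le C(1+\|z\|)\bigl(\eta(u)+\eta(v)\bigr).
\]
Thus $e^{\psi_u}$ converges locally uniformly as $u\downarrow0$, and by L\'evy's
continuity theorem the limit is a characteristic function. A weak limit of
infinitely divisible laws is infinitely divisible, and the exponents converge
(Sato~\cite[Lemmas~7.7 and~7.8]{Sato}). So $\psi_u\to\psi$, the exponent of a
L\'evy process $V$, and consequently $V^{(u)}\fidi V$. In view of \eqref{e:eta},
the standard approximation theorem for random vectors
\cite[Theorem~3.2]{Bill} gives $V_n\fidi V$.

\smallskip
\emph{Step 3: stability.} For $c>0$ and small $u$, formula \eqref{e:psi} gives
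\[
 \psi_u(cz)-c^\alpha\psi_{cu}(z)=\rmi\langle z,\,c^\alpha m_{cu}-c\,m_u\rangle .
\]
A pointwise limit of linear functions is linear. Letting $u\downarrow0$, we
obtain $\beta_c\in\RR^d$ such that
\begin{equation}\label{e:stable}
 \psi(cz)=c^\alpha\psi(z)+\rmi\langle z,\beta_c\rangle,\qquad z\in\RR^d .
\end{equation}
This is the definition of $\alpha$--stability.

\smallskip
\emph{Step 4: oscillation.} Suppose that $x$ is monotone on every interval of
length $\delta$, and let $t_1\le t_2\le t_3\le t_1+\delta$. Then $x(t_2)$ is a
convex combination of $x(t_1)$ and $x(t_3)$. Using the same weights for $x+y$
shows that $w(x+y,\delta)\le\sup_{|s-t|\le\delta}|y(s)-y(t)|$ for any $y$. Hence,
by \eqref{e:split}, outside the event $B_n$ of Lemma~\ref{l:mono},
\[
 w(V_n^j,1/K)\le\|m_u\|/K+2\sup_t\|R_n^{(u)}(t)\| .
\]
For $0<\varepsilon<1$ and $K\ge2\vee(2\|m_u\|/\varepsilon)$, that lemma and
Markov's inequality yield
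\[
 \limsup_{n\to\infty}\Pr\bigl(w(V_n^j,1/K)>\varepsilon\bigr)
 \le\frac{2u^{-2\alpha}}K+\frac{4\eta(u)}\varepsilon .
\]
Let $K\to\infty$ and then $u\downarrow0$ to obtain \eqref{e:osc}. A L\'evy
process is almost surely continuous at $1$, so Lemma~\ref{l:sk} completes the
proof.\qed
\end{proofmain}

\begin{proofrem}
Uniqueness of the characteristic triple and \eqref{e:stable} show that $V$ has
no Gaussian part and that its L\'evy measure $\nu$ is homogeneous. In particular
$\nu(\|x\|=1)=0$. By \eqref{e:psi}, $V^{(u)}$ has the triple
$(0,\nu^{(u)},b_u)$. When infinitely divisible laws converge, their L\'evy
measures converge on bounded continuous functions vanishing near $0$, and their
drifts relative to a continuous truncation function converge too
\cite[Theorem~8.7]{Sato}. Since the unit sphere is $\nu$-null, the drifts
relative to $x1_{\{\|x\|\le1\}}$ converge as well.

Suppose that $\nu=0$. Then $V(t)=tb$, and $M_1$ convergence to a continuous path
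is uniform. As $\E s_1(\xi_0)\to0$, it follows that
$\max_{i\le n}\|\xi_i\|\to0$ in probability. Theorem~\ref{t:cp} then forces
$\zeta=0$ almost surely. On the other hand, take $L$ such that $\|x\|>L$ implies
$\max_j|x^j|>1$, and $m$ such that $\varepsilon_{m,n}(L)\le1/2$ for large $n$.
Splitting according to the last multiple $i\le r_n$ of $m$ with $\|\xi_i\|>L$
gives
\[
 \Pr\Bigl(\max_{1\le i\le r_n}\|\xi_i\|>L\Bigr)
 \ge\tfrac12\floor{r_n/m}\Pr(\|\xi_0\|>L).
\]
By Lemma~\ref{l:block} with $u=1$ and $\lambda=(1,\dots,1)$, we get
$\E[1-e^{-\langle\lambda,\zeta\rangle}]\ge(1-e^{-1})L^{-\alpha}/(2m)>0$, a
contradiction.\qed
\end{proofrem}

\section{Two examples}
\label{S:examples}

Two known examples show what Lemma~\ref{l:mono} can and cannot give. Let $Q$ and
$Z_i$, $i\in\ZZ$, be independent with $\Pr(Q>y)=\Pr(Z_i>y)=y^{-\alpha}$ for
$y\ge1$, where $\alpha<1$. Both sequences below are $1$--dependent and jointly
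regularly varying, and satisfy Conditions~\ref{c:ac} and~\ref{c:mix}
(cf.~\cite[Section~4]{BK}). An exceedance at time $0$ is caused by $Z_0$ or by
$Z_{-1}$, each with limiting probability $1/2$. In the second case it is
preceded by another exceedance, so that $\zeta=0$.

\begin{example}[A lagged process \cite{BK}]
Take $X_i=(Z_i,Z_{i-1})$ with the maximum norm. Then $\zeta^-=0$, and
$\zeta^+=(Q,Q)$ with probability $1/2$. Theorem~\ref{t:main} applies, with $b=0$
and $\nu$ the image of $\frac\alpha2y^{-\alpha-1}\rmd y$ under $y\mapsto(y,y)$.
Each diagonal jump of $V$ is approximated by a horizontal step followed by a
vertical one. The coordinates of this motion are monotone, but it leaves the
segment joining its endpoints. This is why convergence in the standard $M_1$
topology fails, as shown in~\cite{BK}.
\end{example}

\begin{example}[A differenced sequence \cite{AvTa92}]
Take $X_i=Z_i-Z_{i-1}$, which violates Condition~\ref{c:sign}. Now
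$\zeta^+=\zeta^-=Q$ with probability $1/2$, and $m_u=0$ by symmetry. Steps 1--3
do not use Condition~\ref{c:sign}, and they give $V_n\fidi0$. However, a single
arrival of $\Pi$ now produces a reversal, so the bound $O(K^{-2})$ per window in
Lemma~\ref{l:mono} is lost. Indeed $V_n(t)=(Z_{\floor{nt}}-Z_0)/a_n$, whose
supremum does not tend to zero in probability, and there is no $M_1$ limit.
\end{example}

\end{document}
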